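\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sech}{\operatorname{sech}}
\newcommand{\Lie}{\mathcal L}
\newcommand{\En}{\mathcal E}
\newcommand{\Ha}{\mathcal H}

\begin{document}

\title{Entanglement entropy in finite range spin chains:\\ critical constants and uniform asymptotics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Its, Mezzadri and Mo expressed the limiting block entropy of a gapped generalized XY chain as an integral of theta functions. We extend their formula to critical chains. For every chain in their family the entropy of $L$ consecutive spins is $\frac m6\log L+S_0+o(1)$, where $m$ counts the jumps of the symbol, and we evaluate $S_0$. This proves, within that family, a M\"obius transformation law conjectured by Ares, Esteve, Falceto and de Queiroz. We also give one formula valid for all couplings and all $L$. If the range is $n$, the entropy is one sixth of the length of a shortest perfect matching of $2n$ explicit points in the hyperbolic disc, with an error of the optimal order $O(n)$. Near a transition with simple roots we reduce the crossover to that of the Ising chain, with an error $o(1)$ uniform in $L$. The proofs use a counting formula for the zeros of the theta function whose remainder is at most the genus.
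\end{abstract}

\tableofcontents

\section{Introduction}

Spin chains that can be rewritten as quadratic forms in Fermi operators go back to Lieb, Schultz and Mattis \cite{LSM}. They are among the few systems in which the entanglement of the ground state can be followed through a phase transition. The usual measure is the von Neumann entropy $S_L=-\tr\rho_A\log\rho_A$ of a block $A$ of $L$ consecutive spins in an infinite chain. Vidal \textit{et al.} \cite{V} observed numerically that $S_L$ saturates away from a transition and grows like $\log L$ at one.

We consider the translation invariant chains of range $n\geq1$ studied by Its, Mezzadri and Mo \cite{IMM}. The couplings are encoded in a nonzero Laurent polynomial, and the ground state in its phase on the unit circle $\Xi$:
\[
q(z)=\sum_{j=-n}^n q_jz^j,\qquad g(z)=\frac{q(z)}{|q(z)|},\quad z\in\Xi .
\]
Let $\nu_1,\dots,\nu_L$ be the singular values of the Toeplitz matrix $T_L[g]=(g_{j-k})_{0\le j,k<L}$. Then \cite[Sections 3 and 4]{IMM}
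\begin{equation}\label{SL}
S_L(q)=\sum_{j=1}^L e(\nu_j),\qquad
e(\nu)=-\frac{1+\nu}2\log\frac{1+\nu}2-\frac{1-\nu}2\log\frac{1-\nu}2 .
\end{equation}
For spin chains the $q_j$ are real. We take \eqref{SL} as the definition and allow complex $q_j$. The chain is critical when $q$ vanishes somewhere on $\Xi$. The $\nu_j$ are encoded in the block-Toeplitz determinant
\[
D_L(\lambda)=\det T_L\begin{pmatrix}i\lambda&g\\-g^{-1}&i\lambda\end{pmatrix}=\prod_{j=1}^L(\nu_j^2-\lambda^2).
\]

For isotropic chains $g=\pm1$ and the determinant is scalar. Jin and Korepin \cite{JK} and Keating and Mezzadri \cite{KM} obtained their entropy from the Fisher--Hartwig formula. The gapped XY chain was solved by Its, Jin and Korepin \cite{IJK} and by Peschel \cite{Pe}. Its, Mezzadri and Mo \cite{IMM} treated gapped chains of any range. They wrote the limiting entropy, defined through a regularized double limit, as an integral of hyperelliptic theta functions. They also found its divergence, up to $O(1)$, as roots of $q$ approach distinct points of $\Xi$. Jones and Verresen \cite{JV} later gave exact formulae for $D_L$ when $g$ is rational.

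Less is known about critical anisotropic chains. Ares, Esteve, Falceto and de Queiroz derived the coefficient of $\log L$ non-rigorously in \cite{A1}. In \cite{A2} they pointed out that the constant term was unknown in general, and conjectured how it changes under M\"obius transformations. Basor, Ehrhardt and Virtanen \cite{BEV} proved a Fisher--Hartwig theorem for matrix symbols with jumps. It gives the asymptotics of $D_L(\lambda)$ for a fixed chain and fixed $\lambda\notin[-1,1]$, with a constant that is an operator determinant. Estimates that remain uniform when singularities merge are available for scalar determinants, in the work of Fahs \cite{Fahs} and of Bradinoff and Duits \cite{BD}.

In this paper we evaluate the constant for critical chains and pass from the determinant to the entropy. We then determine $S_L$ up to $O(n)$ with no restriction on $L$ or on the roots. In particular the roots may collide on $\Xi$ at arbitrary rates.

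\section{Statement of results}

Let $z_1,\dots,z_{2n}$ be the roots of $z^nq(z)$, counted with multiplicity. If the degree is less than $2n$, the missing roots are placed at infinity. We reflect the roots into the closed unit disc:
\[
a_j=z_j\ \text{ if }|z_j|\le1,\qquad a_j=1/\bar z_j\ \text{ if }|z_j|>1 .
\]
With $b_a(z)=(z-a)/(1-\bar az)$ we have
\begin{equation}\label{g2}
g^2=c\prod_{|z_j|\ne1}b_{a_j}^{\pm1},\qquad |c|=1,
\end{equation}
where the plus sign belongs to the roots inside $\Xi$. The function $g$ is smooth except at the roots $u_1,\dots,u_m\in\Xi$ of odd multiplicity, where it changes sign.

We call $q$ \emph{generic} if the zeros and poles of the rational function \eqref{g2} are simple. This places no condition on the roots on $\Xi$. Suppose that $q$ is generic, let $N$ be the degree of $g^2$, and let $\Lie$ be the compact Riemann surface
\[
\Lie:\quad w^2=g^2(z).
\]
It has genus $N-1$ if $N\ge1$, and consists of two spheres if $N=0$. Let $\Sigma$ be the part of $\Lie$ over the unit disc and $\Gamma$ its oriented boundary. We split $\Gamma$ into the two sets
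\[
\Gamma_\pm=\{(z,w)\in\Gamma:\ w=\pm g(z)\}.
\]

Fix any canonical basis of cycles, and let $\omega=(\omega_1,\dots,\omega_{N-1})$ be the normalized holomorphic differentials. Let $B(p,p')$ be the symmetric bidifferential with a double pole $dz\,dz'/(z-z')^2$ on the diagonal and zero $a$-periods \cite{Fay}. We write $\theta$ for the theta function whose half-integer characteristic corresponds to the divisor
\[
\kappa=(\text{poles of }w)-(\text{poles of }z).
\]
This is the characteristic of the partition of the branch points into zeros and poles of $g^2$. If $N\le1$ we set $\theta\equiv1$. If $N=0$, then $B$ vanishes between different spheres.

Let $\Gamma_\pm^\delta$ be the part of $\Gamma_\pm$ at angular distance more than $\delta$ from all the $u_j$. Define
\begin{equation}\label{VW}
V=\int_{\Gamma_+}\omega,\qquad
W=\operatorname{Re}\lim_{\delta\to0}\Big(\int_{\Gamma_+^\delta}\int_{\Gamma_-^\delta}B+2m\log2\delta\Big).
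\end{equation}
The limit exists because $\Gamma_+$ and $\Gamma_-$ meet at $2m$ points, each of which contributes $-\log2\delta$ to the integral. Finally, with $G$ the Barnes function, put
\[
\beta(\lambda)=\frac1{2\pi i}\log\frac{\lambda+1}{\lambda-1},\qquad
\Upsilon=\int_1^\infty\log\big[G(1+\beta(\lambda))G(1-\beta(\lambda))\big]\,d\lambda .
\]

\begin{theorem}\label{t1}
For every $q$ there is a constant $S_0(q)$ such that
\[
S_L(q)=\frac m6\log L+S_0(q)+o(1),\qquad L\to\infty .
\]
If $q$ is generic, then
\begin{equation}\label{S0}
S_0(q)=m\Upsilon+\frac W{12}+\int_1^\infty\log\Big|\frac{\theta(\beta(\lambda)V)}{\theta(0)}\Big|\,d\lambda .
\end{equation}
The constant depends continuously on the roots off $\Xi$, so that \eqref{S0} determines it for every $q$. If $g$ is replaced by $g\circ\varphi^{-1}$, where $\varphi$ is an automorphism of the disc, then $S_0$ changes by $\frac16\sum_{j=1}^m\log|\varphi'(u_j)|$.
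\end{theorem}

If $m=0$ and $\Gamma_+$ is homologous to a sum of $a$-cycles, then $W=0$ and $V$ is an integer vector. In that case \eqref{S0} is Theorem 1 of \cite{IMM}, now as the actual limit of $S_L$. For the XX chain it gives $S_0=2\Upsilon+\frac13\log|u_1-u_2|$, as in \cite{JK}. The last assertion is the law conjectured in \cite{A2}, for the von Neumann entropy of the present family.

The next theorem is uniform in all parameters. Let $d$ be the hyperbolic distance of the metric $2|dz|/(1-|z|^2)$. Put $a_j^{(L)}=a_j$ if $|a_j|\le1-1/L$, and $a_j^{(L)}=(1-1/L)a_j/|a_j|$ otherwise. Define
\[
M_L(q)=\min\sum_{\{i,j\}}d\big(a_i^{(L)},a_j^{(L)}\big),
\]
where the minimum is over all partitions of $\{1,\dots,2n\}$ into pairs.

\begin{theorem}\label{t2}
There is an absolute constant $C$ such that, for all $n$, $q$ and $L\ge1$,
\[
\Big|S_L(q)-\frac16M_L(q)\Big|\le Cn .
\]
\end{theorem}

The order of the error is optimal: for $q=z^n$ and $L\ge n$ we have $M_L=0$ and $S_L=n\log2$. If $m$ roots approach distinct points of $\Xi$, each contributes its distance from the origin, and $L\to\infty$ gives Theorem 2 of \cite{IMM}. When roots collide the contributions no longer add. For example, two roots $1-\epsilon$ and $1-\epsilon^2$ give a limiting entropy $\frac16\log(1/\epsilon)+O(1)$, a third of the sum of their separate contributions.

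In the setting of \cite[Theorem 2]{IMM} we can replace $O(1)$ by $o(1)$, again for all $L$. Let $I_L(\rho)=S_L(z-\rho)$ be the entropy of the transverse field Ising chain, which is critical at $\rho=1$.

\begin{theorem}\label{t3}
Suppose that the roots of $q$ on $\Xi$ are simple. Let $q'\to q$ among Laurent polynomials of range $n$, and let $z_j'$ be the root of $q'$ that tends to $u_j$. Then
\begin{equation}\label{ising}
\sup_{L\ge1}\Big|S_L(q')-S_L(q)-\sum_{j=1}^m\big(I_L(|z_j'|)-I_L(1)\big)\Big|\longrightarrow0 .
\end{equation}
In particular, if $q'$ has no roots on $\Xi$, then
\begin{equation}\label{div}
S_0(q')=-\frac16\sum_{j=1}^m\log\big|z_j'-1/\bar z_j'\big|+S_0(q)+m\Big(\frac{\log2}3-\Upsilon\Big)+o(1).
\end{equation}
\end{theorem}

An expansion of the form \eqref{div} was found in \cite{A2} by degenerating the theta function. Here its constant is identified with that of the critical chain.

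For the gapped XY chain the entropy is a series over the zeros of a Jacobi theta function, which are equally spaced in the variable $\operatorname{artanh}\lambda$. It is asked in \cite{IMM} whether there is an analogue in higher genus. Suppose that $m=0$, so that $\Gamma_\pm$ are two disjoint circles. Let $h$ be the harmonic function on $\Sigma$ equal to $\pm1$ on $\Gamma_\pm$, and put
\[
\En=\frac12\int_\Sigma|\nabla h|^2 .
\]

\begin{theorem}\label{t4}
Let $q$ be generic, with $m=0$ and $N>0$. For any branch of $\beta$, the zeros $\mu$ of $\lambda\mapsto\theta(\beta(\lambda)V)$ in $\mathbb C\setminus\{\pm1\}$ lie in $(-1,1)$. Counting them with multiplicity, we have $S_0(q)=\sum_\mu e(\mu)$. The number $\mathcal N(x)$ of zeros with $|\mu|<\tanh x$ satisfies
\begin{equation}\label{weyl}
\Big|\mathcal N(x)-\frac{\En x}{2\pi}\Big|\le N-1\qquad\text{for all }x>0 .
\end{equation}
Consequently $|S_0(q)-\pi\En/24|\le(N-1)\log2$.
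\end{theorem}

The numbers $\sqrt{1-\mu^2}$ are singular values of Hankel operators. Their exponential rate of decay is known to be governed by a condenser capacity; see Baratchart, Stahl and Yattselev \cite{BSY} and the references there. What we need is the remainder in \eqref{weyl}, which depends neither on $x$ nor on the positions of the roots.

Theorem \ref{t1} rests on the following evaluation of the constant of \cite{BEV} for our symbols.

\begin{proposition}\label{p1}
Let $q$ be generic, $\lambda>1$ and $\beta=\beta(\lambda)$. As $L\to\infty$,
\[
\frac{D_L(\lambda)}{(1-\lambda^2)^L}\sim L^{-2m\beta^2}e^{-\beta^2W}\big[G(1+\beta)G(1-\beta)\big]^{2m}\,\Big|\frac{\theta(\beta V)}{\theta(0)}\Big|^2 .
\]
\end{proposition}

\begin{remark}
We do not obtain a closed form for the individual zeros $\mu$ in higher genus. When roots collide on $\Xi$ at rates that depend on $L$, we determine the entropy only up to the error in Theorem \ref{t2}.
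\end{remark}

\section{The von Neumann entropy and singular values}\label{s3}

Let $P$ be the orthogonal projection of $L^2(\Xi)$ onto the Hardy space $H^2$. Then $P_L=P-z^LPz^{-L}$ projects onto the polynomials of degree less than $L$. Both act componentwise on vector functions. We write $\|\cdot\|_1$ for the trace norm, and $C$ for absolute constants.

For any unimodular $g$, the numbers $s_j=\sqrt{1-\nu_j^2}$ are the singular values of $(1-P_L)gP_L$. If $f$ is Lipschitz on $[0,1]$ and $f(0)=0$, we put
\[
\tau^f_L(g)=\sum_jf(s_j),\qquad c_f=\frac2{\pi^2}\int_0^\infty f(\sech x)\,dx .
\]
For smooth $g$ we let $\tau_\infty^f(g)$ be the same sum over the singular values of $[P,g]$. Note that $|c_f|\le\|f'\|_\infty$.

Two choices of $f$ matter. The first is $f(s)=e(\sqrt{1-s^2})$, for which $\tau_L^f=S_L$. Here $f'(\sech x)=x/\sinh x$. Hence $f\in C^1[0,1]$, $f'(0)=0$, $\|f'\|_\infty=1$ and $c_f=1/6$.

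For the second, write $\lambda=\coth t$, so that $\beta=t/\pi i$, and let $f_t(s)=\log(1+s^2\sinh^2t)$. Then
\begin{equation}\label{ft}
c_{f_t}=\frac{2t^2}{\pi^2}=-2\beta^2,\qquad
\|f_t'\|_\infty\le\min\Big\{\frac1{\sqrt{\lambda^2-1}},\frac2{\lambda^2-1}\Big\}.
\end{equation}
The first identity follows by differentiating in $t$. With $J=\left(\begin{smallmatrix}0&g\\\bar g&0\end{smallmatrix}\right)$ we have $e^{tJ}=\cosh t+J\sinh t$, and therefore
\begin{equation}\label{FL}
F_L(\lambda):=\log\frac{D_L(\lambda)}{(1-\lambda^2)^L}=\log\det T_L[e^{tJ}]=\tau_L^{f_t}(g).
\end{equation}
Moreover
\begin{equation}\label{int}
S_L=\frac12\int_1^\infty F_L(\lambda)\,d\lambda .
\end{equation}
Indeed, $e(\nu)$ and $\frac12\int_1^\infty\log\frac{\lambda^2-\nu^2}{\lambda^2-1}\,d\lambda$ both vanish at $\nu=1$ and have derivative $-\operatorname{artanh}\nu$.

In the next two lemmas $\|f'\|_\infty\le1$. Both use Mirsky's inequality $\sum_j|s_j(X)-s_j(Y)|\le\|X-Y\|_1$. To \emph{move $a$ to $a'$} means to multiply $g$ by a continuous branch of $(b_{a'}/b_a)^{\pm1/2}$.

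\begin{lemma}\label{move}
Let $g$ and $\eta$ be unimodular. Then
\begin{equation}\label{mult}
|\tau_L^f(g\eta)-\tau_L^f(g)|\le\|[P_L,\eta]\|_1\le2\|[P,\eta]\|_1 .
\end{equation}
In particular, for $|a|,|a'|<1$, the quantity $\tau^f_L(g)$ changes by at most
\begin{enumerate}
\item[(i)] $2$, if $g$ is multiplied by $b_a^{\pm1}$;
\item[(ii)] $d(a,a')$, if $a$ is moved to $a'$;
\item[(iii)] $4$, if $a$ is moved to $a^{(L)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The operator $(1-P_L)g\eta P_L$ differs from $(1-P_L)gP_L\eta$ by $(1-P_L)g[\eta,P_L]$, and $\eta$ is unitary. This gives \eqref{mult}. Since $[P,b_a]$ has rank one and norm one, (i) follows.

Put $k_a=1/(z-a)$. Along a path $a(s)$ we have $\partial_s\log b_a=-2i\operatorname{Im}(\dot ak_a)$ on $\Xi$. Also $\|[P_L,e^{i\phi}]\|_1\le\|[P_L,\phi]\|_1$ for real $\phi$. So a move along the path changes $\tau_L^f$ by at most
\[
\int\|[P_L,k_a]\|_1\,|da| .
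\]
The operator $(1-P_L)k_aP_L$ sends a polynomial $y$ to $y(a)k_a$. It has rank one and norm $(\sum_{j<L}|a|^{2j})^{1/2}(1-|a|^2)^{-1/2}$. Transposition and the flip $z^j\mapsto z^{L-1-j}$ show that the same is true of $P_Lk_a(1-P_L)$. Hence
\[
\|[P_L,k_a]\|_1\le\min\Big\{\frac2{1-|a|^2},\ 2\sqrt{\frac L{1-|a|}}\Big\}.
\]
Integrate the first bound along a geodesic to get (ii), and the second along a radius to get (iii).
\end{proof}

\begin{lemma}\label{cut}
If $g$ is smooth and unimodular, then $|\tau^f_L(g)-\tau^f_\infty(g)|\le CL^{-1}\|g''\|_{L^1}$. Here the derivatives are taken in $\vartheta=\arg z$, and the measure is $d\vartheta/2\pi$.
\end{lemma}

\begin{proof}
Let $y$ be a trigonometric polynomial of degree at most $k$. The commutator $[P,y]$ involves only the compression of $y$ to the frequencies in $[-k,k]$. That compression is the integral of $y$ against rank one operators of norm $2k+1$. Hence $\|[P,y]\|_1\le2(2k+1)\|y\|_{L^1}$.

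By Jackson's theorem there are $y_k$ of degree at most $k$ with $\|g-y_k\|_{L^1}\le C(k+1)^{-2}\|g''\|_{L^1}$. Summing over dyadic degrees, we find for $y=y_{\lfloor L/2\rfloor}$ that
\[
\|[P,g-y]\|_1\le CL^{-1}\|g''\|_{L^1}.
\]
The trace norm of $(1-P_L)(g-y)P_L$ is at most twice the left side. Since $\deg y\le L/2$, the matrix of $(1-P_L)yP_L$ consists of two blocks with disjoint rows and columns. They are copies of $(1-P)yP$ and $Py(1-P)$. So it has the same nonzero singular values as $[P,y]$, and Mirsky's inequality completes the proof.
\end{proof}

\section{Widom's constant and theta functions}\label{s4}

Let $q$ be generic. The map $(u,v)\mapsto u+wv$ is unitary from $L^2(\Xi;\mathbb C^2)$ onto $L^2(\Gamma,d\vartheta/4\pi)$. It turns $J$ into multiplication by
\[
\sigma=w/g=\pm1\quad\text{on }\Gamma_\pm ,
\]
and it turns $P$ into the projection onto $\Ha=\{u+wv:\ u,v\in H^2\}$.

The divisor of $dz/w$ is $2\kappa$, so $\kappa$ is a spin bundle. Separating even and odd parts in $w$, one sees that $(u+wv)(dz/w)^{1/2}$ is a holomorphic section of $\kappa$ precisely where $u$ and $v$ are holomorphic, provided that they also vanish at infinity. Thus $\Ha$ and $\Ha^\perp$ are the spaces of $L^2$ boundary values of holomorphic sections of $\kappa$ over $\Sigma$ and over its complement. In particular $\kappa$ has no global section. Therefore $\theta$ is even and $\theta(0)\ne0$.

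We need the formula of \cite{IMM} for a larger class of symbols. Its shape, a Gaussian times theta functions, is familiar from the tau functions of Segal and Wilson \cite{SW}.

\begin{proposition}\label{p2}
Let $\phi$ be a smooth real function on $\Xi$ that vanishes near the $u_j$. Put $\psi=\phi\sigma$ and
\[
v=\frac1{2\pi i}\int_\Gamma\psi\,\omega,\qquad
Q=\frac1{8\pi^2}\int_\Gamma\int_\Gamma(\psi(p)-\psi(p'))^2B(p,p').
\]
Then, for all $t\in\mathbb C$,
\begin{equation}\label{wid}
\lim_{L\to\infty}\det T_L[e^{t\phi J}]=\det\big(T_\infty[e^{t\phi J}]\,T_\infty[e^{-t\phi J}]\big)=e^{Qt^2}\frac{\theta(tv)^2}{\theta(0)^2}.
\end{equation}
\end{proposition}

\begin{proof}
The symbol is smooth and has determinant $1$, so the first equality is the Szeg\H o--Widom theorem \cite{W76}. If $N=0$ the second is the scalar strong Szeg\H o theorem. Let $N\ge1$, and denote the operator determinant by $\mathcal D(t)$. Both sides are entire, so we may take $t$ real and small.

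Let $T_t=Pe^{t\psi}|_\Ha$. The operator $T_t^{-1}\dot T_t-P\psi|_\Ha=T_t^{-1}Pe^{t\psi}(1-P)\psi|_\Ha$ is smooth in $t$ in the trace norm. Let $\gamma(t)$ be its trace. Then $\gamma(0)=0$ and
\[
(\log\mathcal D)'(t)=\tr\big(T_t^{-1}\dot T_t-\dot T_{-t}T_{-t}^{-1}\big)=\gamma(t)-\overline{\gamma(-t)} .
\]
The operator $R_t=T_t^{-1}Pe^{t\psi}$ projects onto $\Ha$ along $e^{-t\psi}\Ha^\perp$. Differentiating once more gives
\[
\gamma'(t)=\tr\big(R_t\psi(1-R_t)\psi|_\Ha\big)=-\tfrac12\tr[R_t,\psi]^2 .
\]
This is real, because $R_t$ and $\psi$ are self-adjoint for the weight $e^{t\psi}$. Hence
\begin{equation}\label{second}
(\log\mathcal D)''(t)=\gamma'(t)+\gamma'(-t).
\end{equation}

To find the kernel of $R_t$, consider the Cauchy integral
\[
\Psi(p)=\frac1{2\pi i}\int_\Gamma\psi(p')\int_{p_0}^pB(p',\cdot),\qquad p_0\notin\Gamma .
\]
Its boundary values from inside and outside $\Sigma$ satisfy $\Psi_+-\Psi_-=\psi$. Its $a$-periods are zero and its $b$-periods are $2\pi iv_j$. Let $E$ be the prime form. If $\theta(\xi)\ne0$, then
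\[
\mathcal S_\xi(p,p')=\frac{\theta(\int_p^{p'}\omega+\xi)}{\theta(\xi)E(p,p')}
\]
is the Cauchy kernel of $\kappa$ twisted by the multipliers $1$ on the $a$-cycles and $e^{2\pi i\xi_j}$ on the $b$-cycles. For a smooth section $y$ of $\kappa$ on $\Gamma$, Plemelj's formula with $\xi=tv$ gives $e^{t\Psi_+}y=Y_+-Y_-$, where $Y$ is the Cauchy integral of the left side. Thus
\[
y=e^{-t\Psi_+}Y_+-e^{-t\psi}\,e^{-t\Psi_-}Y_- ,
\]
and $e^{-t\Psi}Y$ is a single valued section of $\kappa$. It follows that $R_ty=e^{-t\Psi_+}Y_+$. So $[R_t,\psi]$ has the smooth kernel
\[
\frac1{2\pi i}(\psi(p')-\psi(p))\,e^{t\Psi_+(p')-t\Psi_+(p)}\,\mathcal S_{tv}(p,p').
\]

The exponentials cancel in the trace of its square. Fay's identity \cite[Corollary 2.12]{Fay} states that
\[
-\mathcal S_\xi(p,p')\mathcal S_\xi(p',p)=B(p,p')+\sum_{i,j}\partial_i\partial_j\log\theta(\xi)\,\omega_i(p)\omega_j(p').
\]
Since $\int_\Gamma\omega=0$, we have $\iint(\psi(p)-\psi(p'))^2\omega_i(p)\omega_j(p')=8\pi^2v_iv_j$. Therefore
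\[
\gamma'(t)=Q+\frac{d^2}{dt^2}\log\theta(tv).
\]
Insert this in \eqref{second} and integrate twice, using $\mathcal D(0)=1$ and $\mathcal D'(0)=0$.
\end{proof}

\section{The asymptotics of $D_L(\lambda)$}

We compare $g$ with a symbol that has the same jumps and whose curve consists of spheres. The comparison is a variant of the perturbation argument of Widom \cite{W75}.

\begin{lemma}\label{ratio}
Let $U$ be a smooth unitary matrix function on $\Xi$. Let $X$ be a measurable Hermitian matrix function with $\epsilon\le X\le1/\epsilon$ for some $\epsilon>0$. Then
\[
\Delta(X)=\lim_{L\to\infty}\frac{\det T_L[UXU^*]}{\det T_L[X]}
\]
exists. It is continuous under almost everywhere convergence of $X$ with $\epsilon$ fixed.
\end{lemma}

\begin{proof}
For an orthogonal projection $R$ put $Y(R)=(1+(X-1)R)^{-1}(X-1)$. The operator being inverted is block triangular, with diagonal blocks $RXR$ and $1$. So $Y(R)$ is bounded in terms of $\epsilon$, and is strongly continuous in $(X,R)$.

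The operator $K=U^*PU-P$ is trace class, and $U^*P_LU-P_L=K-z^LKz^{-L}$. The ratio in the lemma therefore equals
\[
\frac{\det(1+(X-1)U^*P_LU)}{\det(1+(X-1)P_L)}
=\det\big(1+Y(P_L)K-z^L\,Y(z^{-L}P_Lz^L)K\,z^{-L}\big).
\]
Now $P_L\to P$ and $z^{-L}P_Lz^L\to1-P$ strongly. Also $K_1z^LK_2\to0$ in the trace norm for all trace class $K_1,K_2$, since $z^L\to0$ weakly. Hence
\[
\Delta(X)=\det(1+Y(P)K)\,\det(1-Y(1-P)K),
\]
which has the stated continuity.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p1}]
Let $q^0=c\,z^{-\lfloor m/2\rfloor}\prod_{j=1}^m(z-u_j)$, and mark the corresponding objects with a superscript $0$. We choose $c$ so that $(g^0)^2=1$ for even $m$ and $(g^0)^2=z$ for odd $m$.

We first prove the proposition for $q^0$. Let $\chi=\pm1$ be a step function on $\Xi$ with mean $\chi_0$ and with jumps at $\zeta_1,\dots,\zeta_k$, in cyclic order. Basor's theorem \cite{Ba} on purely imaginary jump exponents gives, for real $t$ and $\ell\to\infty$,
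\begin{gather*}
\log\det T_\ell[e^{t\chi}]=\ell t\chi_0-\beta^2(k\log\ell+\Omega)+k\log[G(1+\beta)G(1-\beta)]+o(1),\\
\Omega=-2\sum_{i<j}(-1)^{i+j}\log|\zeta_i-\zeta_j| .
\end{gather*}
The integral of $d\zeta\,d\zeta'/(\zeta-\zeta')^2$ over two disjoint arcs is the logarithm of the cross ratio of their end points. Summing over arcs, the integral over $\{\chi=1\}\times\{\chi=-1\}$, with an angular cutoff $\delta$ at the jumps, is $-k\log2\delta+\Omega+o(1)$.

If $m$ is even, $T_L[e^{tJ^0}]$ is unitarily equivalent to $T_L[e^{tg^0}]\oplus T_L[e^{-tg^0}]$. Here $k=m$ and $\ell=L$, the linear terms cancel, and $W^0=2\Omega$.

If $m$ is odd, take $\zeta=w$ as the coordinate on $\Lie^0$. The map $(u,v)\mapsto u(\zeta^2)+\zeta v(\zeta^2)$ identifies $T_L[e^{tJ^0}]$ with $T_{2L}[e^{t\sigma}]$. (This is the doubling that relates the Ising and XX chains \cite{IJ}.) Here $k=2m$, $\ell=2L$ and $\chi_0=0$. The cutoff in $\zeta$ is $\delta/2$, so $W^0=\Omega+2m\log2$.

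In both cases
\begin{equation}\label{ref}
F^0_L=-\beta^2(2m\log L+W^0)+2m\log[G(1+\beta)G(1-\beta)]+o(1).
\end{equation}

Now $\eta=g/g^0$ is smooth, and $J=UJ^0U^*$ with $U=\operatorname{diag}(\eta,1)$. By Lemma \ref{ratio}, $e^{F_L-F_L^0}\to\Delta(e^{tJ^0})$. This limit is positive, because $F_L-F_L^0$ is bounded by \eqref{mult}. Choose smooth $0\le\phi_k\le1$ that vanish near the $u_j$ and tend to $1$ almost everywhere. By Lemma \ref{ratio} and Proposition \ref{p2},
\[
\Delta(e^{tJ^0})=\lim_{k\to\infty}\Delta(e^{t\phi_kJ^0})=\lim_{k\to\infty}e^{(Q_k-Q_k^0)t^2}\frac{\theta(tv_k)^2}{\theta(0)^2}.
\]
The map $(z,w)\mapsto(z,\eta w)$ identifies $\Gamma^0$ with $\Gamma$, and preserves $z$ and $\sigma$. Under this identification the double poles cancel, so $B-B^0$ is smooth on $\Gamma\times\Gamma$. Hence
\[
\operatorname{Re}(Q_k-Q_k^0)\to\frac1{\pi^2}\operatorname{Re}\int_{\Gamma_+}\int_{\Gamma_-}(B-B^0)=\frac{W-W^0}{\pi^2},
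\qquad tv_k\to\frac{t}{\pi i}V=\beta V .
\]
Taking absolute values and using \eqref{ref} completes the proof.
\end{proof}

\section{The zeros of the theta function}

In this section we prove Theorem \ref{t4}. Let $A=T_\infty[J]$, that is, $A=P\sigma|_\Ha$. The operator $1-A^2$ is the direct sum of $P\bar g(1-P)gP$ and $Pg(1-P)\bar gP$. So the nonzero singular values of $[P,g]$ are the numbers $\sqrt{1-\mu^2}$, where $\mu$ runs over the eigenvalues of $A$ in $(-1,1)$. These eigenvalues are discrete and symmetric about $0$.

With $\phi=1$, formula \eqref{wid} reads
\[
\prod_\mu\frac{\lambda^2-\mu^2}{\lambda^2-1}=e^{Qt^2}\frac{\theta(\beta V)^2}{\theta(0)^2},\qquad\lambda=\coth t .
\]
Thus the eigenvalues are the zeros in the theorem, with the same multiplicities. Lemma \ref{cut} gives $S_L\to\sum_\mu e(\mu)$.

It remains to count the eigenvalues. The next lemma adapts the multivalued functions that Widom used for extremal polynomials \cite{W69}.

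\begin{lemma}\label{Z}
For every $x>0$ there is a function $Z$, holomorphic on the closure of $\Sigma$, with $|Z|=e^{\pm x}$ on $\Gamma_\pm$. Its winding numbers along $\Gamma_\pm$ are
\[
k_\pm=\pm\frac{\En x}{2\pi}+d_\pm,\qquad 0\le d_\pm\le N-1 .
\]
\end{lemma}

\begin{proof}
Let $\tilde h$ be the conjugate of $h$. By Green's formula its increments along $\Gamma_\pm$ are $\pm\En$. The function $e^{x(h+i\tilde h)}$ has the right modulus, but it is multivalued, with a unitary character $\chi$ of $\pi_1(\Sigma)$. This group is free, so there is a unitary character $\chi_1$ with $\chi_1^2=\chi^{-1}$.

The surface $\Lie$ is the double of $\Sigma$ under the reflection $p=(z,w)\mapsto p^*=(1/\bar z,1/\bar w)$. Pulling $\chi_1$ back by the folding map $\Lie\to\Sigma\cup\Gamma$ gives a flat line bundle on $\Lie$. Fix $p_0\in\Gamma$. By the Riemann--Roch theorem this bundle has a nonzero meromorphic section $y$ whose only possible pole is at $p_0$, of order at most $N-1$. Hence $y$ has at most $N-1$ zeros.

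On $\Sigma$ the function $y(p)/\overline{y(p^*)}$ is meromorphic with character $\chi^{-1}$, and it has modulus $1$ on $\Gamma$. It has at most $N-1$ zeros and poles in total. For each pole $p$, multiply it by $b_{z(p)}(z)$. This trades the pole for one zero. We obtain a holomorphic function $Y$ with character $\chi^{-1}$, with at most $N-1$ zeros, and with $|Y|=1$ on $\Gamma$.

By the maximum principle $|Y|\le1$, so $\arg Y$ is nondecreasing along $\Gamma$. Let $2\pi d_\pm$ be its increments along $\Gamma_\pm$. Then $d_\pm\ge0$, and $d_++d_-$ is the number of zeros. Take $Z=Ye^{x(h+i\tilde h)}$.
\end{proof}

Write $Z=Z_1(z)+wZ_2(z)$. The odd part of $Z$ vanishes at the branch points, where $w$ has simple zeros or poles. So $Z_1$, $Z_2$ and $w^2Z_2$ are holomorphic in the closed disc, and $Z\Ha\subset\Ha$.

Put $\nu=\tanh x$. Since $\mathcal N$ is left continuous, we may assume that $\nu$ is not an eigenvalue. On $\Gamma$ we have $(\sigma-\nu)|Z|^2=\sigma+\nu$. Therefore
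\begin{equation}\label{form}
\langle(A-\nu)Zy,Zy\rangle=\langle(A+\nu)y,y\rangle,\qquad y\in\Ha .
\end{equation}
Let $\Ha_+$, $\Ha_0$ and $\Ha_-$ be the spectral subspaces of $A$ for $(\nu,1]$, $(-\nu,\nu)$ and $[-1,-\nu)$. Then $\dim\Ha_0=\mathcal N(x)$.

The identification of $L^2(\Xi;\mathbb C^2)$ with $L^2(\Gamma_+)\oplus L^2(\Gamma_-)$ is given by a continuous matrix function, which commutes with $P$ modulo compact operators. Modulo compact operators, $A$ extended by zero is therefore $P\oplus(-P)$. Likewise the projections onto $\Ha_+$ and $\Ha_-$ are $P\oplus0$ and $0\oplus P$. By the index formula for Toeplitz operators, the compression of $Z$ to $\Ha_\pm$ is Fredholm of index $-k_\pm$.

If $0\ne y\in\Ha_+\oplus\Ha_0$, then \eqref{form} is positive, so $Zy\notin\Ha_0\oplus\Ha_-$. Hence $Z$ followed by orthogonal projection is an injective map $\Ha_+\oplus\Ha_0\to\Ha_+$. Its index is $\mathcal N(x)-k_+$, which must be at most $0$.

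If $0\ne y\in\Ha_-$, then \eqref{form} is negative, so $Zy\notin\Ha_+$. This gives an injective map $\Ha_-\to\Ha_-\oplus\Ha_0$ of index $-k_--\mathcal N(x)$, which must also be at most $0$.

Thus $-k_-\le\mathcal N(x)\le k_+$, and Lemma \ref{Z} yields \eqref{weyl}.

Finally $\tau_\infty^f(g)=-\int_0^\infty\mathcal N(x)\,\frac d{dx}f(\sech x)\,dx$, so that
\begin{equation}\label{tauinf}
\Big|\tau_\infty^f(g)-\frac\pi4c_f\En\Big|\le(N-1)\int_0^1|f'(s)|\,ds .
\end{equation}
For the entropy $c_f=1/6$ and the last integral is $\log2$. This proves Theorem \ref{t4}.

\section{The uniform formula for the entropy}

Theorem \ref{t2} is a special case of the following.

\begin{proposition}\label{p3}
If $f$ is Lipschitz on $[0,1]$ and $f(0)=0$, then for all $n$, $q$ and $L$,
\[
|\tau_L^f(g)-c_fM_L(q)|\le Cn\|f'\|_\infty .
\]
\end{proposition}

\begin{proof}
Let $\|f'\|_\infty=1$. For fixed $L$, both $\tau_L^f$ and $M_L$ are continuous in $q$. So we may assume that no root lies on $\Xi$.

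By Lemma \ref{move}(i) we may make all the exponents in \eqref{g2} positive. By (iii) we may move each $a_j$ to $a_j^{(L)}$. The total change in $\tau_L^f$ is $O(n)$, and $M_L$ is unchanged.

Next, as long as two of the points are at distance less than $1$, move one to the other and divide $g$ by the corresponding $b_a$. This deletes both points and changes $\tau_L^f$ by at most $3$. By the triangle inequality, deleting two points changes the length of a shortest matching by at most their distance. There are at most $n$ such steps.

We are left with $g^2=c\prod_{j=1}^Nb_{a_j}$, where $N\le2n$ is even, $|a_j|\le1-1/L$, and $d(a_i,a_j)\ge1$ for $i\ne j$. The case $N=0$ is trivial. Otherwise write $g=e^{i\phi}$ locally, so that
\[
\phi'=\frac12\sum_j\mathcal P_{a_j},\qquad \mathcal P_a(\vartheta)=\frac{1-|a|^2}{|e^{i\vartheta}-a|^2}.
\]
We have $\|\mathcal P_{a_j}\|_{L^1}=1$ and $|\mathcal P_{a_j}'|\le2L\mathcal P_{a_j}$. Hence $\|\phi'\|_{L^1}=N/2$ and $\|\phi''\|_{L^1}\le NL$.

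We claim that $\|\phi'\|_\infty\le CL$. As $\mathcal P_a(\vartheta)$ is harmonic in $a$, its value at $a_j$ is its mean, for hyperbolic area, over the hyperbolic disc of radius $1/2$ about $a_j$. These discs are disjoint. They lie in a disc centred at $0$ of hyperbolic area $O(L)$. The mean of $\mathcal P_a(\vartheta)$ over that larger disc is $\mathcal P_0=1$, and the claim follows.

Therefore
\[
\|g''\|_{L^1}\le\|\phi''\|_{L^1}+\|\phi'\|_\infty\|\phi'\|_{L^1}\le CNL .
\]
Lemma \ref{cut} gives $\tau_L^f=\tau_\infty^f+O(N)$, and \eqref{tauinf} gives $\tau_\infty^f=\frac\pi4c_f\En+O(N)$. By Lemma \ref{geo} in the appendix, $\frac\pi4\En$ is the length of a shortest matching of $a_1,\dots,a_N$, up to $O(N)$.
\end{proof}

We record a case in which $M_L$ is easy to find. Suppose that the arguments of $a_1,\dots,a_m$ lie in fixed disjoint closed arcs, and that the other $a_j$ lie in a fixed compact subset of the open disc. Then $d(a,a')=d(0,a)+d(0,a')+O(1)$ for any two of the points $a_j^{(L)}$. Hence, uniformly in $L$,
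\begin{equation}\label{star}
M_L=\sum_{j=1}^md\big(0,a_j^{(L)}\big)+O(1).
\end{equation}

\section{The limiting entropy}

We now prove Theorem \ref{t1}. Deleting a pair of equal points does not change $M_L$. So \eqref{star} gives $M_L(q)=m\log L+O(1)$ for every fixed $q$. By Proposition \ref{p3} and \eqref{ft},
\[
|F_L(\lambda)+2m\beta^2\log L|\le C_q\min\Big\{\frac1{\sqrt{\lambda^2-1}},\frac2{\lambda^2-1}\Big\},
\]
where $C_q$ depends only on $q$. The right side is integrable on $(1,\infty)$.

For generic $q$ we may therefore insert Proposition \ref{p1} in \eqref{int}, by dominated convergence. The terms $\beta^2$ and $\log[G(1+\beta)G(1-\beta)]$ are integrable, hence so is the theta term. Since $\int_1^\infty\beta^2d\lambda=-1/6$, we obtain the expansion with the constant \eqref{S0}.

Any $q$ can be made generic by an arbitrarily small change of its roots off $\Xi$. By Lemma \ref{move}(ii), this changes $S_L$ by at most $\sum_jd(a_j,a_j')$, uniformly in $L$. Hence $S_L-\frac m6\log L$ converges for every $q$, and the limit is continuous in those roots.

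Finally, let $\varphi$ be an automorphism of the disc. The symbol $g\circ\varphi^{-1}$ is the phase of the Laurent polynomial $(q\circ\varphi^{-1})\,|(\varphi^{-1})'|^{-n}$, which has range $n$. For generic $q$, the map $\varphi$ lifts to an isomorphism of the two curves. It preserves $\Gamma_\pm$ and the class of $\kappa$. With corresponding bases of cycles, $\theta$, $V$ and $B$ are unchanged. The cutoff $\delta$ at $\varphi(u_j)$ corresponds to the cutoff $\delta/|\varphi'(u_j)|$ at $u_j$, to leading order. So $W$ changes by $2\sum_j\log|\varphi'(u_j)|$. This gives the transformation law for generic $q$, and the general case follows by continuity. \qed

\begin{remark}
Taylor expansion in $\sinh^2t$ shows that the closed span of the $f_t$ in $C^1[0,1]$ contains every $s^{2k}$, $k\geq1$. It therefore contains every $C^1$ function with $f(0)=f'(0)=0$. By Propositions \ref{p1} and \ref{p3}, for such $f$ the quantity $\tau_L^f-c_fm\log L$ converges, and its limit obeys the transformation law with $c_f$ in place of $1/6$. This covers the R\'enyi entropies of order $\alpha>1/2$, for which $c_f=(1+\alpha)/12\alpha$.
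\end{remark}

\section{Critical behavior as roots approach the unit circle}

It remains to prove Theorem \ref{t3}. Put $g_a=(z-a)/|z-a|$. By rotation, the entropy of this symbol is $I_L(|a|)$. Let $\hat g=q'/|q'|$ and
\[
R^f=\tau^f_L(\hat g)-\tau^f_L(g)-\sum_{j=1}^m\big(\tau^f_L(g_{z_j'})-\tau^f_L(g_{u_j})\big).
\]
We must show that $R^f\to0$ for the entropy function, along any sequence $q'\to q$ and any accompanying sequence of lengths $L$. Passing to a subsequence, we may assume that $L$ is constant or tends to infinity.

By \eqref{star}, the same combination of the matching lengths is bounded. So Proposition \ref{p3} gives $|R^f|\le C_q\|f'\|_\infty$. The entropy function is a limit in $C^1$ of even polynomials that vanish at $0$. It is therefore enough to treat $f(s)=1-(1-s^2)^k$. For this choice and any unimodular symbol $y$,
\begin{equation}\label{word}
\tau_L^f(y)=L-\tr(P_L\bar yP_Ly)^k .
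\end{equation}

We use the following observation. Consider a product of fixed length with one factor $[P_L,\chi]$, where $\chi$ is a fixed smooth function. Suppose that each other factor is $P_L$ or a uniformly bounded, almost everywhere convergent function, and that one of these functions tends to $0$. Then the trace of the product tends to $0$. Indeed, $[P_L,\chi]=K-z^LKz^{-L}$ with $K=[P,\chi]$ of trace class. The product of the other factors, in cyclic order, tends strongly to $0$, and so does its conjugate by $z^L$.

Write $\hat g=g\,r_0r_1\cdots r_m$, where $r_j=g_{z_j'}/g_{u_j}$ for $j\geq1$. Then $r_0\to1$ in $C^\infty$, and $r_j\to1$ in $C^\infty$ away from $u_j$. Fix disjoint closed arcs $\Xi_j$ centred at the $u_j$. By \eqref{mult}, a unimodular factor that tends to $1$ in $C^\infty$ changes $\tau_L^f$ by $o(1)$. So we may drop $r_0$. We may also modify $r_j$, both in $\hat g$ and in $g_{z_j'}=g_{u_j}r_j$, so that $r_j=1$ outside $\Xi_j$.

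Put $\partial_j(y)=\tau_L^f(yr_j)-\tau_L^f(y)$. By telescoping, it suffices to show that
\[
\partial_j(gr_1\cdots r_{j-1})-\partial_j(g_{u_j})\to0 .
\]
The quotient $g/g_{u_j}$ is smooth near $\Xi_j$. Hence $gr_1\cdots r_{j-1}=g_{u_j}\eta\,\eta_1$, where $\eta$ is a fixed smooth unimodular function, and $\eta_1$ is unimodular, converges almost everywhere, and equals $1$ on a fixed neighbourhood of $\Xi_j$.

Expand $\partial_j(g_{u_j}\eta\eta_1)-\partial_j(g_{u_j}\eta)$ by means of \eqref{word}. Every term contains a factor $r_j-1$ and a factor $\eta_1-1$, possibly conjugated. Choose a fixed smooth $\chi$ with $\chi=1$ on $\Xi_j$ and $\chi(\eta_1-1)=0$. Insert $\chi$ next to $r_j-1$, and commute it along the product until it meets $\eta_1-1$. Each resulting term contains $[P_L,\chi]$ and $r_j-1$ or its conjugate, so it tends to $0$.

Similarly, since $\bar\eta P_L\eta=P_L+\bar\eta[P_L,\eta]$, every term of $\partial_j(g_{u_j}\eta)-\partial_j(g_{u_j})$ contains $[P_L,\eta]$ and $r_j-1$ or its conjugate. These terms also tend to $0$, and \eqref{ising} is proved.

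To obtain \eqref{div}, let $L\to\infty$ in \eqref{ising} and apply Theorem \ref{t1}. For $q=z-1$ the computation leading to \eqref{ref} gives $W=4\log2$, so
\[
I_L(1)=\frac16\log L+\Upsilon+\frac13\log2+o(1).
\]
For the gapped Ising chain the formulae of \cite{IJK,Pe} give
\[
\lim_{L\to\infty}I_L(\rho)=\frac16\log\frac8{|1-\rho|}+o(1),\qquad\rho\to1 .
\]
Since $|z-1/\bar z|\sim2\big|1-|z|\big|$ as $|z|\to1$, formula \eqref{div} follows. \qed

\appendix
\section{Dirichlet energy and shortest matchings}

\begin{lemma}\label{geo}
Let $\Sigma$ be the double cover of the disc branched at $N$ distinct points, where $N>0$ is even. Let $M$ be the hyperbolic length of a shortest perfect matching of these points. Then $|\En-\frac4\pi M|\le CN$.
\end{lemma}

The lower bound adapts the growing balls of Jerrard \cite{Je} and Sandier \cite{Sa}. It also uses randomly shifted dyadic partitions, as in Arora \cite{Ar}.

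\begin{proof}
\emph{Upper bound.} Take a matched pair at distance $\ell$. Map the disc conformally onto the strip $|\operatorname{Im}\zeta|<\pi/2$, so that the two points go to $0$ and $\ell$. The function $\min\{1,\frac2\pi\operatorname{dist}(\zeta,[0,\ell])\}$, with Euclidean distance, has Dirichlet integral $4\ell/\pi+\pi$. Let $y$ be the minimum of these functions over the pairs of a shortest matching.

The function $y$ equals $1$ on $\Xi$ and vanishes on the geodesic segments joining the pairs. Off these segments the cover is trivial. So $\pm y$ on the two sheets is a Lipschitz function on $\Sigma$ with the boundary values of $h$. Dirichlet's principle gives $\En\le\frac4\pi M+\frac\pi2N$.

\emph{Clusters.} For the lower bound pass to the upper half plane, with branch points $x_j+iy_j$. Call $j$ \emph{active at scale $r$} if $y_j<r$. The components of
\[
O_r=\bigcup_{j\text{ active}}(x_j-r,x_j+r)
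\]
divide the active points into clusters. For a cluster $c$, let $I_c$ be the convex hull of its $x_j$. Put $D(r)=\sum_c|I_c|$, and let $k(r)$ be the number of clusters of odd size.

The clusters change at finitely many scales. Between these scales the function $|O_r|/r=\sum_c(2+|I_c|/r)$ has derivative $-D(r)/r^2$. It is nonnegative and vanishes for small $r$. It is continuous when clusters merge, and it jumps by at most $2$ for each point that becomes active. Hence
\begin{equation}\label{D}
\int_0^\infty\frac{D(r)}{r^2}\,dr\le2N .
\end{equation}

\emph{The energy is large.} The points of the half plane at distance $r$ from $I_c$ form an arc of length $\pi r+|I_c|$. For almost every $r$, this arc separates exactly the points of $c$ from the other branch points. If $c$ has odd size, its lift joins $\Gamma_+$ to $\Gamma_-$, so $h$ changes by $2$ along it. As $h$ is odd under the exchange of sheets, $|\nabla h|$ is a function on the half plane, and $\En$ is the integral of its square. By the Cauchy--Schwarz inequality, the integral of $|\nabla h|^2$ along the arc is at least
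\[
\frac4{\pi r+|I_c|}\ge\frac4{\pi r}-\frac{4|I_c|}{\pi^2r^2}.
\]
Different hulls $I_c$ are at least $2r$ apart, and their union grows with $r$. So the arcs are disjoint as $c$ and $r$ vary, apart from end points. While the clusters are constant, the arcs are level sets of the distance to $\bigcup I_c$. The coarea formula and \eqref{D} give
\begin{equation}\label{low}
\En\ge\frac4\pi\int_0^\infty k(r)\frac{dr}r-N .
\end{equation}

\emph{The matching is short.} Put $r_i=2^{i+\xi}$ for $i\in\mathbb Z$, with $\xi$ uniform in $[0,1]$. Choose nested partitions of $\mathbb R$ into intervals of length $2r_i$, each partition being a uniformly random translate. Almost surely all the $x_j$ lie in one interval for large $i$.

Go through the levels in increasing order. In each interval, pair off the active points that are still unpaired, leaving at most one. This produces a perfect matching. The number of active points left unpaired at level $i$ is the number $o_i$ of intervals containing an odd number of active points.

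If $j$ and $j'$ are paired at level $i$, join them by two vertical segments and a horizontal one at height $r_i$. Their distance is at most $\log(r_i/y_j)+\log(r_i/y_{j'})+2$. Moreover $\log(r_i/y_j)\le(l_j+1)\log2$, where $l_j$ is the number of levels at which $j$ was active and was left unpaired. Since $\sum_jl_j=\sum_io_i$, we obtain
\[
M\le\log2\sum_io_i+2N .
\]

Given $r_i=r$, the mean of $o_i$ is $1/2r$ times the measure of the set of $x$ for which $(x-r,x+r)$ contains an odd number of active $x_j$. This set lies in $O_r$. The component of an odd cluster $c$ contributes at most its length $2r+|I_c|$. In the component of an even cluster, $x$ contributes only if $(x-r,x+r)$ misses part of the cluster, and such $x$ have measure at most $2|I_c|$. So the mean of $o_i$ is at most $k(r)+D(r)/r$. Averaging over $\xi$ and using \eqref{D},
\[
M\le\int_0^\infty k(r)\frac{dr}r+4N .
\]
Together with \eqref{low}, this proves the lower bound.
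\end{proof}

\end{document}
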